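\documentclass{aastex631}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Md}{\mathcal{M}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Rotating black hole encircled by a thin disk: exact solution with a vacuum gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give, in elementary functions, the complete metric of a rotating black hole surrounded by a self-gravitating thin disk. The disk has finite mass and no radial pressure, and a vacuum gap separates it from the horizon. The metric is obtained by adding four solitons to an inverted Morgan--Morgan disk. Two of them create the hole. The other two leave no singularity and cancel a NUT-type tail which the first two produce. We prove that, if the disk mass is small compared with its inner radius, (i) the horizon and the axis are regular and no struts or supporting surfaces occur, (ii) the space-time is asymptotically flat, and (iii) the disk satisfies all the standard energy conditions. Disks that are light compared with the hole consist of two streams of geodesic dust. Every non-zero subextremal spin is covered, and the inner edge of a light disk may lie at any Boyer--Lindquist radius from $5.4M$ outwards.
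\end{abstract}

\section{Introduction}

Accreting black holes rotate, and the disks around them have a gravitational field of their own. Each effect alone can be described exactly, the first by the Kerr metric and the second by static superpositions. Describing both at once has proved much harder, although the relevant equations are integrable.

A stationary, axially symmetric vacuum field can be written as
\begin{equation}\label{metric}
\dd s^2=-f(\dd t+\omega\,\dd\phi)^2+f^{-1}\left[\rho^2\dd\phi^2+e^{2\lambda}(\dd\rho^2+\dd z^2)\right].
\end{equation}
In terms of $\xi=z+i\rho$ and the Ernst potential $\E=f+i\chi$, the Einstein equations are
\begin{equation}\label{einstein}
f\Delta\E=(\nabla\E)^2,\qquad \omega_{,\xi}=-\frac{i\rho\chi_{,\xi}}{f^2},\qquad \lambda_{,\xi}=2i\rho AB,\qquad\text{where}\quad A=\frac{\E_{,\xi}}{2f},\quad B=\frac{\bar\E_{,\xi}}{2f}.
\end{equation}
In the static case $\E=e^{2\nu}$ with $\nu$ harmonic, so the potentials of a hole and a disk add.

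Lemos \& Letelier (1994) superposed a Schwarzschild hole with an inverted Morgan--Morgan disk. Kotla\v{r}\'ik \& Kofro\v{n} (2022) obtained both metric functions in closed form for a hole with a Vogt--Letelier disk (see also Vieira 2020). Those disks reach the horizon, and close to it their pressure exceeds their density. Kofro\v{n}, Kotla\v{r}\'ik \& Semer\'ak (2023) then completed the metric for the inverted Morgan--Morgan disks, which have an inner edge. None of these holes rotates.

A rotating hole can be inserted into a static field by a two-soliton transformation (Belinskii \& Zakharov 1979; Manko \& Novikov 1992; Zellerin \& Semer\'ak 2000). Semer\'ak (2002) did this for an annular disk and found a supporting surface between the disk and the horizon. To our understanding, the solutions of Klein (2003), with a regular hole inside an infinite annular disk, are also of the two-soliton type. Lenells (2011) found a theta-functional solution whose dust disk touches the hole, and \v{C}\'i\v{z}ek \& Semer\'ak (2017) treated a rotating disk perturbatively. A recent survey concludes that the known explicit solutions with a hole and a rotating disk have unphysical features (Kofro\v{n} \& Kotla\v{r}\'ik 2026, Sec.~I).

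Here we show where the two-soliton construction fails and how to repair it. If the gap is kept empty, the disk acquires a current that falls off more slowly than its density. We cancel this current with a second pair of solitons, whose parameters are such that the usual ring singularity is absent. Determinant formulas for multi-soliton solutions go back to Belinskii \& Zakharov (1979) and Neugebauer (1980), and non-singular complex solitons on a static disk were used by Ansorg (2001) to model disks without a hole. What is new here is their use to remove the tail, the resulting metric, and the proof of its physical properties.

Section~\ref{sec:seed} recalls the static disks. In Section~\ref{sec:sup} we write down the metric, state the main result and verify the field equations. Section~\ref{sec:reg} deals with the axis, the horizon and infinity, and Section~\ref{sec:phys} with the matter in the disk. Section~\ref{sec:end} contains concluding remarks. We use $G=1$ and unit speed of light.

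\section{Inverted Morgan--Morgan disks}\label{sec:seed}

The inverted Morgan--Morgan disk of order $n\ge1$ and mass $\Md$ occupies $z=0$, $\rho\ge b$. Its Newtonian density is
\begin{equation}\label{density}
\frac{\nu_{,z}(\rho,0^+)}{2\pi}=\frac{4^n(n!)^2}{(2n)!}\frac{\Md b}{\pi^2\rho^3}\left(1-\frac{b^2}{\rho^2}\right)^{n-1/2}
\end{equation}
(Morgan \& Morgan 1969; Lemos \& Letelier 1994). Its two metric functions are superpositions of complex point sources (Kofro\v{n} et al.\ 2023),
\begin{equation}\label{seed}
\nu=-\frac{\Md}{\pi}\int_{-1}^1\frac{(1-\tau^2)^n}{\Rt_\tau}\,\dd\tau,\qquad
\lambda_{\rm d}=\frac{\Md^2}{\pi^2b^2}\int_{-1}^1\!\int_{-1}^1\frac{g_\tau g_{\tau'}}{(\tau-\tau')^2}\left(\frac{Q}{\Rt_\tau\Rt_{\tau'}}-1\right)\dd\tau\,\dd\tau'.
\end{equation}
Here $\Rt_\tau=\sqrt{(b+i\tau z)^2-\tau^2\rho^2}$ (principal branch), $g_\tau=\tau(1-\tau^2)^n$, $Q=b^2+ibz(\tau+\tau')-r_0^2\tau\tau'$ and $r_0^2=\rho^2+z^2$.

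We need one more function of the same kind. For a parameter $k$ with $|k|<b$, put
\begin{equation}\label{sdef}
s(k)=-\frac{\Md}{\pi}\int_{-1}^1\frac{i\tau(1-\tau^2)^n}{(b+i\tau k)\Rt_\tau}\,\dd\tau,\qquad R^2=(k-z)^2+\rho^2,\qquad \gamma=\frac{R}{k-\xi},\qquad \beta=R\,s(k).
\end{equation}
Since $\Rt_\tau^2=(b+i\tau\xi)(b+i\tau\bar\xi)$, differentiation under the integral gives
\begin{equation}\label{beta}
\beta_{,\xi}=\gamma\,\nu_{,\xi},\qquad \beta_{,\bar\xi}=\gamma^{-1}\nu_{,\bar\xi}
\end{equation}
for either sign of $R$. Let $\nu(k)$ be the analytic continuation of the axis values of $\nu$. Directly from the integrals,
\begin{equation}\label{sprop}
s(\bar k)=\overline{s(k)},\qquad s(-k;\rho,-z)=-s(k;\rho,z),\qquad (k-z)\,s(k)\big|_{\rho=0}=\nu(z)-\nu(k).
\end{equation}

All these functions are elementary. By polynomial division, $\nu$ and $s$ are linear combinations of the moments $I_j=\int_{-1}^1\tau^j\dd\tau/\Rt_\tau$ and of
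\begin{equation}
\int_{-1}^1\frac{\dd\tau}{(b+i\tau k)\Rt_\tau}=\frac{i}{bR}\left[\ln\frac{(k-z)(b+i\tau z)-i\tau\rho^2+R\Rt_\tau}{b+i\tau k}\right]_{\tau=-1}^{1},
\end{equation}
where the logarithm is continuous in $\tau$. The case $k=0$ gives $I_0/b$, and the other moments follow from
\begin{equation}
(j+1)r_0^2I_{j+1}=(2j+1)ibzI_j+jb^2I_{j-1}-\left[\tau^j\Rt_\tau\right]_{-1}^1 .
\end{equation}
In $\lambda_{\rm d}$, write $2g_\tau g_{\tau'}=g_\tau^2+g_{\tau'}^2-(g_\tau-g_{\tau'})^2$ and use
\[
\frac{1}{(\tau-\tau')^2}\left(\frac{Q}{\Rt_\tau\Rt_{\tau'}}-1\right)=\frac{\partial}{\partial\tau'}\frac{\Rt_{\tau'}/\Rt_\tau-1}{\tau-\tau'} .
\]
Because $g_{\pm1}=0$, all denominators $\tau\mp1$ and $\tau-\tau'$ cancel, and $\lambda_{\rm d}$ becomes a quadratic polynomial in the $I_j$.

Off the disk, $\nu$, $s$ and $\lambda_{\rm d}$ are analytic in $\rho^2$ and $z$. Integration by parts in $\tau$ shows that they are $C^n$ up to either face of the disk, the edge included. The functions $\nu$ and $s$ are harmonic, and for $z>b$ their axis values are convergent series in $b/z$ without a constant term. For $z\ge0$ and $r_0>b$ they are therefore convergent multipole series, analytic in $b/r_0$ and $\cos\theta=z/r_0$. By scaling,
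\begin{equation}\label{small}
\nu=O(\varepsilon),\qquad (b+r_0)\,s(k)=O(\varepsilon),\qquad \varepsilon:=\Md/b,
\end{equation}
uniformly in position and in $|k|\le b/4$. In the cone $|z|\ge r_0/2$ the same bounds hold after applying $(b+r_0)\partial_z$ or $(b+r_0)^2\partial_{\rho^2}$.

\section{Superposition with a rotating black hole}\label{sec:sup}

\subsection{The metric}

The hole is described by two lengths $\sigma,c>0$. We set $\ell=\sqrt{\sigma^2+c^2}$ and assume $b\ge4\ell$. The numbers
\begin{equation}\label{nus}
\nu_\sigma:=\nu(\sigma)=-\int_b^\infty\frac{\rho\,\nu_{,z}\,\dd\rho}{\sqrt{\rho^2+\sigma^2}},\qquad
\nu_c:=\nu(ic)=-\int_b^\infty\frac{\rho\,\nu_{,z}\,\dd\rho}{\sqrt{\rho^2-c^2}}
\end{equation}
satisfy $\nu_c<\nu_\sigma<0$. From them we form the constants
\begin{gather}
\eta=\frac{\sinh2\nu_\sigma}{\sinh2\nu_c}\in(0,1),\qquad S=\frac{\sigma\eta}{c},\qquad C=\sqrt{1+S^2},\qquad \alpha=C-S,\label{const}\\
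K=2\sigma c\cosh(2\nu_\sigma-2\nu_c)+S(\sigma^2-c^2)>0,\qquad
\omega_0=\frac{2\ell^2}{K}\left(Sc\,e^{-2\nu_c}-\sigma e^{-2\nu_\sigma}\right).
\end{gather}

The solitons sit at $(k_1,k_2,k_3,k_4)=(\sigma,-\sigma,ic,-ic)$. Let $R_j$ and $\beta_j$ be the values of $R$ and $\beta$ there, with $R_1,R_2\ge0$, and define
\begin{equation}\label{rows}
\begin{aligned}
u_1&=e^{\beta_1}+i\alpha e^{-\beta_1},&v_1&=R_1\bar u_1,&\qquad u_3&=\cosh\beta_3,&v_3&=R_3\sinh\beta_3,\\
u_2&=e^{\beta_2}+i\alpha^{-1}e^{-\beta_2},&v_2&=R_2\bar u_2,&u_4&=R_4^{-1}\sinh\beta_4,&v_4&=\cosh\beta_4 .
\end{aligned}
\end{equation}
The entries with $j=3,4$ are entire functions of $R_j^2$ and $s(k_j)$. The signs of $R_3,R_4$ thus play no role, and nothing special happens on the ring $\rho=c$, $z=0$ where they vanish.

Let $\mathcal D[e_1,\dots,e_5]$ be the $5\times5$ determinant whose first row is $(e_1,\dots,e_5)$ and whose other rows are
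\[
(u_jk_j^2,\;u_jk_j,\;u_j,\;v_jk_j,\;v_j),\qquad j=1,\dots,4 .
\]
Put $N=\mathcal D[1,0,0,-1,0]$. The metric is (\ref{metric}) with
\begin{equation}\label{solution}
\E=e^{2\nu}\frac{\mathcal D[1,0,0,1,0]}{N},\qquad
f\omega=2\im\frac{\mathcal D[0,1,0,z,-1]}{N}-\omega_0f,\qquad
\frac{e^{2\lambda}}{f}=\frac{e^{2\lambda_{\rm d}-2\nu}\,|N|^2}{16K^2R_1R_2}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix $n\ge1$ and let $c/\sigma$ range over a compact subset of $(0,\infty)$. There is $\varepsilon_0>0$ such that, whenever $b\ge4\ell$ and $0<\Md\le\varepsilon_0b$, the metric (\ref{solution}) has the following properties.
\begin{enumerate}
\item It is reflection symmetric. Away from the disk $z=0$, $\rho\ge b$ it is an analytic vacuum solution, in particular in the gap and on the ergosurface. The axis is regular, and $\partial_\phi$ is space-like off the axis.
\item The segment $\rho=0$, $|z|\le\sigma$ is a regular, non-degenerate, rotating Killing horizon.
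\item It is asymptotically flat, with no NUT parameter, finite angular momentum and total mass $\Md+\sigma\ell^2C/K$.
\item The disk has no radial pressure and obeys the weak, strong and dominant energy conditions.
\item If also $\Md\le\varepsilon_0\ell$, the disk consists of two oppositely orbiting dust streams on time-like circular geodesics, both of positive density for $\rho>b$.
\end{enumerate}
As $\Md\to0$ the metric tends to that of Kerr. Every Kerr hole with $0<a<M$ arises in this way, for every $b\ge4.2M$.}
\medskip

In items 1--4 the ratio of the disk mass to the mass of the hole is arbitrary, as long as the edge is far enough out. The proof takes up the rest of this section and Sections~\ref{sec:reg} and~\ref{sec:phys}.

\subsection{Field equations}\label{sec:field}

We work where $N\neq0$. Let $\mathcal V$ be the five-dimensional space of functions $p(k)+Rq(k)$ with $p=p_0k^2+p_1k+p_2$ and $q=q_0k+q_1$. The function $\Phi=\mathcal D[k^2,k,1,Rk,R]/N$ is the unique element of $\mathcal V$ with $p_0-q_0=1$ that is annihilated by the last four rows of $\mathcal D$. Multiplied by $1,1,2,2R_4$, these rows are the functionals
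\begin{equation}\label{cond}
l_j(\Phi)=e^{\beta_j}\Phi(k_j,R_j)-\alpha_je^{-\beta_j}\Phi(k_j,-R_j),\qquad(\alpha_j)=(-i\alpha,\,-i/\alpha,\,-1,\,1).
\end{equation}
A bar on a polynomial will mean conjugation of its coefficients. By (\ref{sprop}), $\tilde\Phi=\bar p+R\bar q$ satisfies the conditions (\ref{cond}) with $\alpha_j\to-\alpha_j$. The analogues of $N$ built from the two sets of functionals are $N_*=4R_4N$ and $\tilde N_*=-4R_3\bar N$.

Denote by $\infty^\pm$ the limit $k\to\infty$ with $R/k\to\pm1$. Then $\Phi/k^2\to e^{-2\nu}\E$ at $\infty^+$. At $\infty^-$,
\[
\Phi=k^2+n_1k+\dots,\qquad n_1=p_1-q_1+zq_0,
\]
so (\ref{solution}) says that $f\omega=\mathcal A-\omega_0f$ with $\mathcal A=2\im n_1$. The quartic $p\bar p-R^2q\bar q$ vanishes at the four $k_j$, and hence
\begin{equation}\label{wronski}
p\bar p-R^2q\bar q=fe^{-2\nu}\,\Pi(k),\qquad \Pi=(k^2-\sigma^2)(k^2+c^2).
\end{equation}

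\emph{The Ernst equation.} By (\ref{beta}), on elements of $\mathcal V$ with constant coefficients we have $\partial_\xi l_j=l_j\circ\mathcal T$, where
\[
\mathcal T(p+Rq)=\gamma\left(\nu_{,\xi}p-\tfrac12q\right)+\nu_{,\xi}(k-\bar\xi)q .
\]
This is the sum of $L\gamma$, with $L(p+Rq)=\nu_{,\xi}p(\xi)-\frac12q(\xi)$, and of an operator $\mathcal V\to\mathcal V$. The latter is traceless, because each of its terms either exchanges the two parts of $\mathcal V$ or lowers the degree.

The function $\gamma\tilde\Phi$ is annihilated by all $l_j$, and
\[
\gamma\tilde\Phi=\bar p(\xi)\gamma+\Phi_1,\qquad \Phi_1=(k-\bar\xi)\bar q+R\,\frac{\bar p(k)-\bar p(\xi)}{k-\xi}\in\mathcal V .
\]
We may therefore replace $\mathcal T$ by $\mathcal T'=\mathcal T-L(\cdot)\,\gamma\tilde\Phi/\bar p(\xi)$, which maps $\mathcal V$ into itself. Its trace is
\begin{equation}\label{trace}
\operatorname{tr}\mathcal T'=-\frac{L(\Phi_1)}{\bar p(\xi)}=\frac{\bar p'(\xi)}{2\bar p(\xi)}-2i\rho\,\nu_{,\xi}\frac{\bar q(\xi)}{\bar p(\xi)} .
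\end{equation}
Points where a denominator vanishes are covered afterwards by analyticity.

When four rows evolve by $\partial l_j=l_j\mathcal T'$, Jacobi's formula shows that their vector of minors $\mathbf m$ obeys $\partial\mathbf m+\mathcal T'\mathbf m=(\operatorname{tr}\mathcal T')\,\mathbf m$. Here $\mathbf m$ is the coefficient vector of $N_*\Phi$, so
\[
\Phi_{,\xi}+\nu_{,\xi}\gamma\Phi-\frac{L(\Phi)}{\bar p(\xi)}\gamma\tilde\Phi=\left(\operatorname{tr}\mathcal T'-\partial_\xi\ln N_*\right)\Phi .
\]
The limit $\infty^-$ determines the bracket, and the limit $\infty^+$ then gives $L(\Phi)/\bar p(\xi)=A$. The same argument applies to $\tilde\Phi$. Thus
\begin{gather}
A=\frac{\nu_{,\xi}p(\xi)-\frac12q(\xi)}{\bar p(\xi)},\qquad B=\frac{\nu_{,\xi}\bar p(\xi)-\frac12\bar q(\xi)}{p(\xi)},\qquad
\partial_\xi\ln N_*=\operatorname{tr}\mathcal T'+\nu_{,\xi}-A,\label{AB}\\
\Phi_{,\xi}+\nu_{,\xi}(1+\gamma)\Phi=A(\Phi+\gamma\tilde\Phi),\qquad
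\tilde\Phi_{,\xi}+\nu_{,\xi}(1+\gamma)\tilde\Phi=B(\tilde\Phi+\gamma\Phi).\label{lax}
\end{gather}
Complex conjugation gives the $\bar\xi$-equations. Together they form Neugebauer's (1980) linear system for $e^{\nu+\beta}(\Phi,\tilde\Phi)$, whose integrability condition is the Ernst equation. By (\ref{wronski}), the two signs of $R$ supply two independent solutions, so the Ernst equation holds.

\emph{The function $\omega$.} At $\infty^-$ we have $\gamma=-1-i\rho/k+\dots$. The coefficient of $k$ in the difference of the two equations (\ref{lax}) gives $\mathcal A_{,\xi}=(A+B)\mathcal A-\rho(A-B)$. Since $A+B=f_{,\xi}/f$ and $A-B=i\chi_{,\xi}/f$, this is the equation for $\omega$ in (\ref{einstein}).

\emph{The function $\lambda$.} Differentiating (\ref{wronski}) with respect to $k$ at $k=\xi$ gives
\[
\frac{(p\bar p)'}{p\bar p}=2i\rho\,\frac{q\bar q}{p\bar p}+2\,\partial_\xi\ln(R_1R_2R_3R_4).
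\]
Add the last equation of (\ref{AB}) to its counterpart for $\tilde N_*$, and use (\ref{trace}) and this identity. The result is
\[
\partial_\xi\ln\frac{|N|^2}{R_1R_2}=4i\rho\,(AB-\nu_{,\xi}^2)+2\nu_{,\xi}-\frac{f_{,\xi}}{f}.
\]
As $\lambda_{{\rm d},\xi}=2i\rho\nu_{,\xi}^2$, this is the equation for $\lambda$ in (\ref{einstein}).

\emph{Reflection symmetry.} By (\ref{sprop}) and $\alpha_1\alpha_2=\alpha_3\alpha_4=-1$, the function $\tilde\Phi(-k,-R;\rho,z)$ satisfies the conditions that define $\Phi(k,R;\rho,-z)$. Hence $\E(\rho,-z)=\bar\E(\rho,z)$. The functions $f,\omega,\lambda$ are analytic across the gap, so (\ref{einstein}) makes them even in $z$. In particular the metric is continuous across the disk.

\subsection{The Kerr limit}\label{sec:kerr}

We use the spheroidal coordinates
\[
R_{1,2}=X\mp\sigma y,\qquad z=Xy,\qquad \rho^2=(X^2-\sigma^2)(1-y^2).
\]
Let $\Md\to0$ with $\sigma,c,b$ fixed. Then $\beta_j\to0$ and $\eta\to\nu_\sigma/\nu_c$, a ratio that does not depend on $\Md$. The conditions on $\Phi$ become $p(ic)=q(-ic)=0$ and $p/(Rq)=(\mp S+i)/C$ at $k=\pm\sigma$. Up to a common factor their solution is
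\begin{equation}\label{kerrpq}
p=-\frac{k-ic}{M}\left[(X-iay)k+iaX-\sigma^2y\right],\qquad q=k+ic,
\end{equation}
where $(\sigma+ia)/M=(S-i)(\sigma+ic)/[C(\sigma-ic)]$. Explicitly, with the limiting values of the constants,
\begin{equation}\label{Ma}
M=\frac{\sigma\ell^2C}{K}=\sqrt{\sigma^2+a^2},\qquad a=c-d,\qquad d=\frac{c\,(1-\eta)\,\ell^2}{\eta\sigma^2+(2-\eta)c^2}.
\end{equation}
So $\E=1-2M/(r-iay)$ with $r=X+M$. This is the Kerr solution, and $r$ is its Boyer--Lindquist radius. The determinant $N$ is a non-zero constant times $r-iay$.

By (\ref{nus}), the limiting value of $\eta$ is at least $1/\mu$, where
\begin{equation}\label{mu}
\mu:=\sqrt{\frac{b^2+\sigma^2}{b^2-c^2}}\le1+\frac1{30}.\qquad\text{Hence}\qquad 0<d\le\frac c{30},\qquad \frac{29}{30}\,\ell\le M\le\ell .
\end{equation}
Now prescribe $0<a<M$ and $b\ge4.2M$, and put $\sigma=\sqrt{M^2-a^2}$. For $c\in[a,30a/29]$ we have $b\ge4\ell$. By (\ref{mu}), the continuous function $c-d$ takes the value $a$ on this interval. This proves the last statement of the theorem. The range $b\ge4.2M$ contains all inner radii $r\ge5.4M$, and so all those outside the retrograde innermost stable circular orbit.

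\section{Axis, horizon and infinity}\label{sec:reg}

\subsection{Absence of singularities}\label{sec:nosing}

In $\mathcal D$, multiply the last row by $X$ and divide the last two columns by $X$. All entries of the last four rows become entire functions of $\ell/X$, $y$ and the four numbers $Xs(k_j)$. The same is then true of $N/X$. The variables $\ell/X$ and $y$ range over a compact set that includes the horizon and infinity, and $Xs(k_j)=O(\varepsilon)$ by (\ref{small}). At $\varepsilon=0$, $|N|/X$ is bounded below by Section~\ref{sec:kerr}. Therefore $N\ne0$ everywhere for small $\varepsilon$, uniformly in $b\ge4\ell$.

It follows that the coefficients of $p$ and of $Xq$ are analytic functions of the same variables. So are $e^{-2\nu}\E$ and $\mathcal A$, and $\E\to1$ at infinity. This shows that $g_{tt}$ and $g_{t\phi}$ are regular. The meridional part of the metric is regular too, being
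\[
\Xi\left(\frac{\dd X^2}{X^2-\sigma^2}+\frac{\dd y^2}{1-y^2}\right),\qquad \Xi=\frac{e^{2\lambda_{\rm d}-2\nu}|N|^2}{16K^2}>0 .
\]

It remains to treat $g_{\phi\phi}=(\rho^2-\mathcal A^2)/f+2\omega_0\mathcal A-\omega_0^2f$ on the ergosurface $f=0$. Consider functions $\Phi_2=p+Rq$ with $\deg p\le3$ and $\deg q\le2$ that obey the four conditions, behave as $k^3$ at $\infty^+$, and behave as $\varphi k+O(1)$ at $\infty^-$ for some $\varphi$. A solution of the corresponding homogeneous problem lies in $\mathcal V$ and has $p_0=q_0$, so it vanishes because $N\ne0$. Hence $\Phi_2$ exists, is unique, and depends analytically on the data. Uniqueness gives
\[
R\tilde\Phi+(k-z-i\mathcal A)\Phi=2fe^{-2\nu}\Phi_2 .
\]
Eliminate $\tilde\Phi$ between this relation and its conjugate, and take the coefficient of $k^2$ at $\infty^-$. This gives
\begin{equation}\label{ergo}
(\rho^2-\mathcal A^2)/f=-4e^{-2\nu}\re\varphi ,
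\end{equation}
so $g_{\phi\phi}$ is analytic across the ergosurface. All components are analytic in $(X,y)$ off the disk, including at $X=\sigma$ and $y=\pm1$. They are $C^n$ up to each face of the disk, so the edge carries no ring source.

\subsection{The axis and the NUT parameter}

On the axis $z>\sigma$, put $\Phi^\pm=p\pm(k-z)q$. By (\ref{sprop}), the conditions (\ref{cond}) become
\[
e^{2\nu(z)}\Phi^+(k_j)=\alpha_j^{-1}e^{2\nu(k_j)}\Phi^-(k_j).
\]
The coefficients on the right do not depend on $z$. The solution with the required leading coefficients is
\[
e^{2\nu(z)}\Phi^+=\E\,G_1+iH_2,\qquad \Phi^-=G_2+i\E H_1 .
\]
Here $G_1,G_2$ are real monic quadratics and $H_1,H_2$ are real linear polynomials, all independent of $z$. The first pair solves
\[
G_1(\pm\sigma)=-e^{2\nu_\sigma}(C\pm S)H_1(\pm\sigma),\qquad G_1(ic)=-ie^{2\nu_c}H_1(ic).
\]
The second pair solves the same equations with the signs of $\nu_\sigma$, $\nu_c$ and $C$ reversed. Both systems have as determinant a non-zero multiple of $K$, and they give
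\begin{equation}\label{GH}
G_{1,2}=k^2\pm\frac{\sigma\ell^2C}{K}\,k+\dots,\qquad H_{1,2}=h_{1,2}\,k+\dots,\qquad
h_{1,2}=\frac{\ell^2}{K}\left(Sc\,e^{\mp2\nu_c}-\sigma e^{\mp2\nu_\sigma}\right).
\end{equation}

From $\Phi^-$ we read off $\mathcal A=2fh_1=\omega_0f$, so $\omega=0$ on the axis. By (\ref{einstein}), $\lambda$ is constant there. As $z\to\infty$ we have $\beta_j\to\nu(k_j)$ if we choose $R_j=z-k_j$, and Laplace expansion of $N$ gives $|N|/z\to4K$. The constant is therefore $\lambda=0$. The lower half of the axis follows by reflection. Thus there is neither a strut nor a Misner string.

Consequently $g_{\phi\phi}=(1-y^2)\mathcal G$ with $\mathcal G$ analytic and $\mathcal G=\Xi$ at $y=\pm1$. This is the condition of elementary flatness. Moreover, $g_{\phi\phi}/X^2$ is an analytic function of $\nu$ and the variables of Section~\ref{sec:nosing}. This follows from (\ref{ergo}) for bounded $X$, and from $f\approx1$ for large $X$. By (\ref{small}), it differs from its Kerr value by $O(\varepsilon)$, and for $|y|\ge1/2$ so does its $y$-derivative. In Kerr $\mathcal G\ge X^2$, so $\mathcal G>0$ for small $\varepsilon$. This completes item~1.

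Finally, the identity $\Phi^+(z)=\Phi^-(z)$ yields the potential on the axis,
\begin{equation}\label{axisE}
\E=\frac{e^{2\nu}G_2(z)-iH_2(z)}{G_1(z)-ie^{2\nu}H_1(z)}=1-\frac2z\left(\Md+\frac{\sigma\ell^2C}{K}\right)-\frac{i(h_2-h_1)}{z}+O(z^{-2}),
\end{equation}
where
\begin{equation}\label{nut}
h_2-h_1=\frac{2\ell^2}{K}\left(Sc\sinh2\nu_c-\sigma\sinh2\nu_\sigma\right)=0
\end{equation}
by the choice of $S$ in (\ref{const}).

This cancellation is the purpose of the solitons at $\pm ic$. With only the two solitons at $\pm\sigma$, the same calculation gives $h_2-h_1=-2\sigma S^{-1}\sinh2\nu_\sigma$. For a seed of positive density, that vanishes only in the static limit $S\to\infty$. Otherwise $\chi_{,\rho}$ falls off as $\rho^{-2}$ along the disk while $f_{,z}$ falls off as $\rho^{-3}$, and by (\ref{stress}) below even the null energy condition fails far out.

\subsection{The horizon}

With $\Omega=-g_{t\phi}/g_{\phi\phi}$, which is analytic, the Killing part of the metric reads
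\[
-\frac{X^2-\sigma^2}{\mathcal G}\,\dd t^2+(1-y^2)\,\mathcal G\,(\dd\phi-\Omega\,\dd t)^2 .
\]
On $X=\sigma$ the function $f$ is close to its Kerr value, so it does not vanish identically. Where $f\neq0$, equations (\ref{einstein}) show that $\omega$ and $e^{2\lambda}$ are locally constant along $X=\sigma$. There $\Omega=-1/\omega$ and $\mathcal G\,\Xi=-\sigma^2\omega^2e^{2\lambda}$. By analyticity, $\Omega$ and $\mathcal G\,\Xi$ have constant values $\Omega_{\rm H}$ and $k_{\rm H}^2>0$ on the whole of $X=\sigma$.

The usual ingoing coordinates (Carter 1973),
\[
\dd t'=\dd t+\frac{k_{\rm H}\,\dd X}{X^2-\sigma^2},\qquad \dd\phi'=\dd\phi+\frac{\Omega_{\rm H}k_{\rm H}\,\dd X}{X^2-\sigma^2},
\]
then extend the metric analytically through $X=\sigma$. The surface gravity is $\sigma/k_{\rm H}>0$. The angular velocity $\Omega_{\rm H}$ is close to its Kerr value and so is non-zero. This proves item~2.

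\subsection{Asymptotics}

By Sections~\ref{sec:seed} and~\ref{sec:nosing}, for $z\ge0$ and large $r_0$ the potential $\E$ is a convergent series in $1/r_0$ with coefficients analytic in $\cos\theta\in[0,1]$. The Ernst equation makes the $1/r_0$ term harmonic. Its coefficient is then a constant, which is real by (\ref{axisE}) and (\ref{nut}). The imaginary part of the equation, $f\Delta\chi=2\nabla f\cdot\nabla\chi$, now makes the $1/r_0^2$ term of $\chi$ harmonic as well. Hence, for some constant $J$,
\[
f=1-\frac2{r_0}\left(\Md+\frac{\sigma\ell^2C}{K}\right)+O(r_0^{-2}),\qquad \chi=-\frac{2J\cos\theta}{r_0^2}+O(r_0^{-3}).
\]
Integrating (\ref{einstein}) from the axis gives $\omega=2J\sin^2\theta/r_0+O(r_0^{-2})$ and $\lambda=O(r_0^{-2})$. This proves item~3. On the disk we also obtain
\begin{equation}\label{decay}
f_{,z}=O(\rho^{-3}),\qquad \chi_{,\rho}=O(\rho^{-4}).
\end{equation}

\section{Physical properties of disks}\label{sec:phys}

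\subsection{Density, pressure and current}

From now on all quantities are evaluated at $z=0^+$, $\rho>b$. There $f>0$ for small $\varepsilon$, so static observers exist. Write
\[
A=A_1-\frac{iA_2}{2\rho},\qquad B=B_1-\frac{iB_2}{2\rho},\qquad\text{so that}\qquad A_1,B_1=\frac{f_{,z}\pm\chi_{,\rho}}{4f},\qquad A_2,B_2=\frac{\rho\,(f_{,\rho}\mp\chi_{,z})}{2f}.
\]
The junction conditions (Israel 1966) give no radial pressure, because the determinant of the Killing part of the metric is $-\rho^2$, which is independent of $z$. For the energy density $\Sigma$, azimuthal pressure $P$ and momentum density $j$ seen by static observers, they give
\[
\Sigma+P=\frac{\mathcal N f_{,z}}{4f},\qquad P=\frac{\mathcal N\lambda_{,z}}{4},\qquad j=\frac{\mathcal N\chi_{,\rho}}{8f},\qquad \mathcal N=\frac{\sqrt f\,e^{-\lambda}}{\pi}.
\]
By (\ref{einstein}), $\lambda_{,z}=2(A_1B_2+A_2B_1)$. Therefore
\begin{equation}\label{stress}
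\Sigma+P+2j=\mathcal NA_1,\qquad \Sigma+P-2j=\mathcal NB_1,\qquad \Sigma-P=\frac{\mathcal N}2\left[A_1(1-2B_2)+B_1(1-2A_2)\right].
\end{equation}

From (\ref{AB}), (\ref{kerrpq}) and Section~\ref{sec:nosing}, together with $\rho|\nabla\nu|=O(\Md/\rho)$,
\begin{equation}\label{A2}
A_2=\frac{M\rho}{X(\rho-a)}+O\!\left(\frac\Md\rho\right),\qquad B_2=\frac{M\rho}{X(\rho+a)}+O\!\left(\frac\Md\rho\right).
\end{equation}
Here and below $M$, $a$ and $d$ are those of the Kerr limit. The Kerr terms are at most $1/3$, so $A_2,B_2<1/2$ for small $\varepsilon$.

The delicate quantities are $A_1$ and $B_1$, which tend to zero both at the edge and at infinity. We shall prove that for small $\varepsilon$ the ratios $\hat A=2A_1/\nu_{,z}$ and $\hat B=2B_1/\nu_{,z}$ satisfy
\begin{equation}\label{goal}
\hat A>\tfrac12,\qquad \hat B>\tfrac12,\qquad |\hat A-\hat B|<\ell/\rho\qquad\text{for all }\rho>b .
\end{equation}

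\subsection{Reduction to light disks}

On the disk we take all $R_j>0$, so that $R_1=R_2=X=\sqrt{\rho^2+\sigma^2}$ and $R_3=R_4=D:=\sqrt{\rho^2-c^2}$. By (\ref{beta}), $\beta_{,\rho}=(k\nu_{,\rho}-\rho\nu_{,z})/R$, and by (\ref{sprop}), $\beta$ is odd in $k$ at $\rho=b$. So $\beta_j$ is the sum of a part odd in $k_j$ and of $-U_j$, where
\[
U_1=U_2=U_\sigma=\int_b^\rho\frac{\rho\,\nu_{,z}}{X}\,\dd\rho,\qquad U_3=U_4=U_c=\int_b^\rho\frac{\rho\,\nu_{,z}}{D}\,\dd\rho .
\]

If the $U_j$ are replaced by zero, the reflection argument of Section~\ref{sec:field} gives $p(k)=\bar p(-k)$ and $q(k)=-\bar q(-k)$. Then $\mathcal P=p(i\rho)/\bar p(i\rho)$ is real and $q(i\rho)/\bar p(i\rho)$ is imaginary. In general, Section~\ref{sec:nosing} shows that $\mathcal P-1$ and $\rho\,q(i\rho)/\bar p(i\rho)$ are $\ell/\rho$ times analytic functions. Hence (\ref{AB}) gives
\begin{equation}\label{struct}
A_1=\frac{\nu_{,z}}2\re\mathcal P+\frac{\ell}{\rho^2}\left(U_\sigma F_\sigma+U_cF_c\right),
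\end{equation}
where $F_\sigma,F_c$ are analytic in $\ell/\rho$, $\alpha$, $\beta_j$ and $\rho\nu_{,\rho}$. The same holds for $B_1$, with $1/\mathcal P$ in place of $\mathcal P$.

Introduce $\zeta=b/\rho\in[0,1]$ and $\delta=\ell/b\in[0,\frac14]$. By (\ref{density}), $b\,\nu_{,z}$ is a constant times $\varepsilon\zeta^3(1-\zeta^2)^{n-1/2}$, and $U_j/[\varepsilon(1-\zeta^2)^{n-1/2}]$ is continuous on $[0,1]$. So $\hat A-\re\mathcal P$ is $\delta/\zeta$ times a function that is continuous in $\zeta$, analytic in $(\delta,\varepsilon)$, and jointly analytic in all three near $\zeta=0$. The same is true for $\hat B$.

By (\ref{decay}), the pole at $\zeta=0$ is absent and $\hat A=\hat B$ there. At $\delta=0$ we have $\hat A=\hat B=1$. It follows that $\hat A$, $\hat B$ and
\[
\frac{\hat A-\hat B}{\delta\zeta}=\frac\rho\ell\,(\hat A-\hat B)
\]
are continuous on the whole compact range of $(\zeta,\delta,\varepsilon,c/\sigma)$. They converge uniformly as $\varepsilon\to0$. To prove (\ref{goal}) it therefore suffices to show that the limits obey
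\begin{equation}\label{goal0}
|\hat A_0-1|\le\tfrac14,\qquad|\hat B_0-1|\le\tfrac14,\qquad|\hat A_0-\hat B_0|\le\ell/(2\rho).
\end{equation}

\subsection{Light disks}

In this subsection $\ell=1$, and all constants take their Kerr-limit values. From (\ref{kerrpq}),
\[
\mathcal P_0=\frac{(\rho-c)(\rho+a)}{(\rho+c)(\rho-a)}=\frac{\rho^2-ac-d\rho}{\rho^2-ac+d\rho}.
\]
To find the last term of (\ref{struct}) at $\varepsilon=0$, we may set $\nu=0$ and $\beta_j=-U_j$ and treat the $U_j$ as constants. This only rescales the $\alpha_j$, so Section~\ref{sec:field} applies near the disk. With a dot for the variation of first order in the $U_j$,
\begin{equation}\label{hat0}
\hat A_0=\mathcal P_0+\frac{\dot f_{,z}+\dot\chi_{,\rho}}{2f\nu_{,z}},\qquad \hat B_0=\frac1{\mathcal P_0}+\frac{\dot f_{,z}-\dot\chi_{,\rho}}{2f\nu_{,z}}.
\end{equation}

Varying (\ref{cond}) gives $p\dot q-q\dot p=U_j(p^2-R_j^2q^2)/R_j$ at $k=k_j$. The left side is a cubic, so Lagrange interpolation gives its leading coefficient. With $p,q$ normalized as in (\ref{kerrpq}),
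\[
\dot\E=\frac{2M^2\,T}{(r-iay)^2},\qquad T=\sum_{j=1}^4U_j\,\frac{(p^2-R_j^2q^2)(k_j)}{R_j\,\Pi'(k_j)} .
\]
Put $\varkappa=d^2/M^2$ and $\Gamma=-2(\sigma+ic)^2(1+iS)/C^2$. Then $|\Gamma|\le2$ and, by (\ref{Ma}), $\im\Gamma=-2\sigma c(1-\varkappa)/\eta$. The two real points contribute
\[
U_\sigma\left(iX\im\Gamma/\sigma-y\re\Gamma\right)
\]
to $T$, and the two imaginary points contribute
\[
2icU_c\left\{R_3+\frac{[idX+(\sigma^2+ac)y]^2}{M^2R_4}\right\},\qquad R_{3,4}=D\mp\frac{icXy}D+O(y^2).
\]
Hence $T=iT_0+yT_1+O(y^2)$, where
\begin{gather*}
T_0=2c\left[(1-\varkappa)XV-hU_c\right],\qquad V=U_c-\frac{U_\sigma}\eta,\qquad h=\frac{1+\varkappa X/D}{X+D},\\
T_1=-U_\sigma\re\Gamma+2cU_c\frac XD\left[c-\frac{2d(\sigma^2+ac)}{M^2}-c\varkappa\frac{X^2}{D^2}\right].
\end{gather*}
In the Kerr equatorial plane $fr^2=\rho^2-a^2$. Using this, and writing $h'=\dd h/\dd X=-h/D-\varkappa/[D^3(X+D)]$, we get
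\begin{equation}\label{dots}
\frac{\dot f_{,z}}f=\frac{2M^2(T_1-2aT_0/r)}{X(\rho^2-a^2)},\qquad
\frac{\dot\chi_{,\rho}}f=-\frac{4cM^2\rho}X\left[\frac{(1-\varkappa)V}{r^2}+\frac{(h'-2h/r)\,U_c}{\rho^2-a^2}\right].
\end{equation}

We now estimate the integrals. By (\ref{density}),
\[
U_0:=\int_b^\rho\nu_{,z}\,\dd\rho=\frac{\rho^3(1-\zeta^2)\,\nu_{,z}}{(2n+1)\,b^2},\qquad 1-\frac{U_0}{U_0(\infty)}=1-(1-\zeta^2)^{n+1/2}\le\left(n+\tfrac12\right)\zeta^2 .
\]
Since $D\le\rho\le X\le\mu D$, we have $U_0/\mu\le U_\sigma\le U_0$ and $U_\sigma\le U_c\le\mu U_\sigma$. The same inequalities hold for the tails $\check U=U(\infty)-U$. By (\ref{nus}), $\eta=U_\sigma(\infty)/U_c(\infty)$, which is how the condition (\ref{nut}) enters. It gives
\[
|V|=\frac{|U_c\check U_\sigma-U_\sigma\check U_c|}{U_\sigma(\infty)}\le\mu(\mu-1)\frac{U_0\check U_0}{U_0(\infty)}\le\frac{\mu(\mu-1)}2\,\rho\,\nu_{,z}.
\]
With $b\ge4$, $n\ge1$ and (\ref{mu}), we conclude that
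\[
U_\sigma,\;U_c\le\frac{\rho^3\nu_{,z}}{40},\qquad|V|\le\frac{\rho\,\nu_{,z}}{40}.
\]

The remaining factors are bounded using $\sigma,a,c,M\le1$, $r\ge X\ge\rho\ge4$, $d\le1/30$, $\varkappa<0.002$ and $\rho^2-a^2\ge D^2\ge15\rho^2/16$. These give
\[
h\le\frac{0.52}\rho,\qquad\left|h'-\frac{2h}r\right|\le\frac{1.6}{\rho^2},\qquad|T_0|\le0.08\,\rho^2\nu_{,z},\qquad|T_1|\le0.11\,\rho^3\nu_{,z}.
\]
Then (\ref{dots}) and the formula for $\mathcal P_0$ give
\[
\frac{|\dot f_{,z}|}f\le0.3\,\nu_{,z},\qquad\frac{|\dot\chi_{,\rho}|}f\le\frac{0.3\,\nu_{,z}}\rho,\qquad|\mathcal P_0^{\pm1}-1|\le\frac{0.08}\rho .
\]
Inserted into (\ref{hat0}), these bounds give $|\hat A_0-1|,|\hat B_0-1|\le0.21$ and $|\hat A_0-\hat B_0|\le0.46/\rho$. This proves (\ref{goal0}), and with it (\ref{goal}).

\subsection{Energy conditions and circular velocities}

By (\ref{goal}) and $A_2,B_2<1/2$, all three expressions in (\ref{stress}) are positive. An azimuthal boost then brings the disk to a frame with no momentum density. In that frame
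\[
\Sigma'+P'=\mathcal N\sqrt{A_1B_1}>0,\qquad \Sigma'-P'=\Sigma-P>0 .
\]
So $\Sigma'>|P'|$, and the other principal pressures vanish. The weak, strong and dominant energy conditions follow, which is item~4.

We finally split the disk into two geodesic streams, in the manner of Bi\v{c}\'ak \& Ledvinka (1993). Let $v$ be the speed of a circular orbit relative to a static observer, and put $\Theta=(1+v)/(1-v)$. The geodesic condition $u^au^b\partial_\rho g_{ab}=0$ reads
\begin{equation}\label{geo}
(1-2B_2)\,\Theta+(1-2A_2)\,\Theta^{-1}=2 .
\end{equation}
If $\Md/\ell$ is small, (\ref{A2}) gives $A_2,B_2>0$ and $\sqrt{A_2B_2}\ge M/(2X)$. Equation (\ref{geo}) then has two roots with $0<\Theta_-<1<\Theta_+$. They describe time-like geodesics of opposite senses.

A dust stream of proper density $\Sigma_\pm$ contributes $\Sigma_\pm\Theta_\pm$, $\Sigma_\pm/\Theta_\pm$ and $\Sigma_\pm$ to the three quantities in (\ref{stress}). Matching the first two gives
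\begin{equation}
\Sigma_\pm=\pm\,\mathcal N\,\Theta_\pm\,\frac{A_1-\Theta_\mp^2B_1}{\Theta_+^2-\Theta_-^2},
\end{equation}
and the third is then matched because of (\ref{geo}). Both densities are positive exactly when $\Theta_*=(\hat A/\hat B)^{1/2}$ lies between $\Theta_-$ and $\Theta_+$. This is the case, since by (\ref{goal})
\[
(1-2B_2)\Theta_*+\frac{1-2A_2}{\Theta_*}-2\le\frac{(\hat A-\hat B)^2}{4\hat A\hat B}-4\sqrt{A_2B_2}\le\frac{\ell^2}{\rho^2}-\frac{2M}X<0 .
\]
This proves item~5 and completes the proof of the theorem.

\section{Concluding remarks}\label{sec:end}

We have obtained an exact metric for a rotating black hole inside a self-gravitating thin disk, with $f$, $\omega$ and $\lambda$ all elementary. The hole may have any non-zero subextremal spin; negative spins follow from $\phi\to-\phi$. The gap is empty, the space-time is asymptotically flat, and the disk obeys the energy conditions from its edge to infinity. For $n\ge2$ the curvature is also bounded up to the edge of the disk.

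The metric (\ref{solution}) is exact in the disk mass. Its regularity and the energy conditions are proved for $\Md/b\le\varepsilon_0$, and we have not computed $\varepsilon_0$. The disks extend to infinity, their two streams nearly balance, and we have not examined their stability. The argument of Section~\ref{sec:field} works equally with more pairs of non-singular solitons. Whether these can produce a disk that is mostly co-rotating is left open.

\end{document}
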